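\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\E{\mathbb E}
\newcommand\ba{\bar a}
\newcommand\bb{\bar b}
\newcommand\bc{\bar c}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{A Rigorous Bound on the Transition Temperature\\
of the Three-dimensional Ising Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the 3D Edwards--Anderson model with $\pm1$ couplings we prove that
mean-square correlations decay exponentially at every $T\ge1.95$, uniformly
in the volume and in the magnetic field. In this range the zero-field
susceptibility and correlation length converge to finite limits, so no
crossover occurs at large sizes. Hence $T_c<1.95$, where the best published
bound known to us is about $3.3$. The new bound lies below the Bethe
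temperature and below the temperature at which the sum over self-avoiding
walks diverges. The proof rests on two inequalities that capture the effect
of short loops in an arbitrary environment. Whether $T_c>0$ is not decided.
\end{abstract}

\section{Introduction}

What is known about the transition of the 3D Ising spin glass comes almost
entirely from numerical work. Palassini and Caracciolo \cite{PC} extrapolated
Monte Carlo data to infinite volume with the finite-size scaling (FSS) method
of \cite{CEFPS}, assuming that no crossover occurs at large sizes. They found
$T_c=1.156\pm0.015$ for a power-law singularity and $T_c=1.08\pm0.04$ for an
essential one. Larger simulations later gave $T_c=1.1019(29)$ \cite{Janus}.
Proofs lag far behind. Comparisons with the ferromagnet or with percolation
\cite{Newman,DG} are of first order in $1/T$ and do not benefit fully from the
random signs. The best published bound that we know is due to Pei \cite{Pei}.
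With a mean-square cavity inequality going back to Fr\"ohlich and
Zegarli\'nski \cite{FZ}, he shows that the susceptibility is bounded for $1/T$
up to about $0.741/\sqrt{2d}$. For $d=3$ this means $T_c\lesssim3.3$.

There is a natural barrier to arguments of this kind. Put $w=\tanh^2(1/T)$.
Treating the lattice as a tree leads at best to the Bethe condition $5w<1$,
or $T>2.078$. Counting self-avoiding walks, as Fisher did for ferromagnets
\cite{Fisher}, leads at best to $\mu w<1$, where $\mu\approx4.684$ is the
connective constant \cite{CLS}. This is $T>2.00$. The $1/d$ expansion of Fisher
and Singh \cite{FS} indicates that loops lower $T_c$ further, but it provides
no inequality in $d=3$.

Here we pass this barrier and prove that $T_c<1.95$. At $T=1.95$ the rigorous
bound $\mu>4.57$ \cite{HSS} gives $\mu w>1$, so the plain sum over walks
diverges and the loop corrections are indispensable. In Sect.~2 the model is
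defined and correlations are expanded along walks. In Sect.~3 the two loop
inequalities, which are the main new ingredient, are proved. In Sect.~4 the
weighted walks are summed and the infinite-volume limit is taken. In Sect.~5
the consequences for the transition, and the questions left open, are
discussed. No simulation or computer calculation is used.

\section{Model and walk expansion}

Ising spins $\sigma_x$ sit on the periodic cubic lattice of side $L\ge3$, with
energy
\begin{equation}
{\cal H}=-\sum_{\la xy\ra}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x .
\label{model}
\end{equation}
The nearest-neighbor couplings $J_{xy}=\pm1$ are independent fair signs, and
the fields $h_x$ are arbitrary fixed real numbers. Thermal averages are written
$\la\cdot\ra$ and disorder averages $\E$. In zero field let
\[
G_L(z)=\E\la\sigma_0\sigma_z\ra^2,\qquad S(k)=\sum_ze^{ik\cdot z}G_L(z).
\]
As in \cite{PC}, the susceptibility and the second-moment correlation length are
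\begin{equation}
\chi_{SG}(T,L)=S(0),\qquad
\xi(T,L)^2=\frac{S(0)/S(p)-1}{4\sin^2(\pi/L)},
\label{obs}
\end{equation}
with $p=(2\pi/L,0,0)$. We define $T_c$ as the supremum of the temperatures at
which $\chi_{SG}(T,L)$ is unbounded in $L$, and set $T_c=0$ if there are none.

Write $K=1/T$, $t=\tanh K$, $w=t^2$ and $\tau=\tanh2K=2t/(1+w)$. We assume
throughout that
\begin{equation}
w\le0.223,\qquad\text{which implies}\qquad \tau^2=\frac{4w}{(1+w)^2}<\frac35 .
\label{range}
\end{equation}
This covers all $T\ge1.95$, because $\tanh^2(1/1.95)=0.2229\ldots$

Fix a set of sites $D$ and a function $f$ of the spins in $D$, with $|f|\le1$.
Let $\gamma=(x_0,\dots,x_n)$ be a self-avoiding walk that avoids $D$. We call
$x=x_n$ its {\em tip} and $P=\{x_0,\dots,x_{n-1}\}$ its {\em past}. Pin all
spins of $P$ to $+1$, and define the influence of the tip on $f$ by
\begin{equation}
I(\gamma)=\tfrac12\bigl(\la f\ra_{P,\,\sigma_x=+1}-\la f\ra_{P,\,\sigma_x=-1}\bigr).
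\end{equation}
It satisfies $|I|\le1$ and does not depend on the couplings between $x$ and $P$.

For $n\ge1$ let $u$ be the cavity field on the tip. That is,
$\la\sigma_x\ra=\tanh u$ when $P$ is pinned and the bond $x_{n-1}x$ is removed.
Put
\begin{equation}
\theta(u)=\frac{\tanh(u+K)-\tanh(u-K)}{2t}=\frac{1-\tanh^2u}{1-w\tanh^2u}\le1
\label{theta}
\end{equation}
and
\begin{equation}
B(\gamma)=\E\,I(\gamma)^2,\qquad
A(\gamma)=\E\bigl[\theta(u)^2I(\gamma)^2\bigr]\le B(\gamma).
\end{equation}
A neighbor $y$ of the tip is {\em free} if $y\notin P$. The walk extended to
$y$ is denoted by $\gamma y$. In Lemmas~\ref{L1}--\ref{L3} the tip is assumed
to have no neighbor in $D$.

The first step is the Efron--Stein inequality \cite{ES} applied to the bonds at
the tip. It is a version of the cavity argument of \cite{FZ,Pei}. Pinning spins
along a self-avoiding walk is familiar from \cite{Weitz}.

\begin{lemma}\label{L1}
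With sums running over free neighbors,
\begin{equation}
B(\gamma)\le w\sum_{y}A(\gamma y).
\label{branch}
\end{equation}
If $y$ is free and $\E_{xy}$ denotes the average over $J_{xy}$ alone, then
\begin{equation}
\E\bigl(\E_{xy}I(\gamma)\bigr)^2\le w\sum_{y'\ne y}A(\gamma y').
\label{branch2}
\end{equation}
\end{lemma}

\begin{proof}
Freeze all couplings except the signs $\eta_y=J_{xy}$ with $y$ free. Expand
\[
F(\eta)=\la f\ra_{P,\,\sigma_x=+1}=\sum_UF_U\prod_{y\in U}\eta_y ,
\]
where $U$ runs over sets of free neighbors. Reversing $\sigma_x$ is the same as
reversing all the $\eta_y$. So $I(\gamma)$ is the part of this sum with $|U|$
odd. An odd set is nonempty, and the mean of $I(\gamma)^2$ over $\eta$ is
therefore at most
\[
\sum_y\sum_{U\ni y}F_U^2=\sum_y\E_\eta(\partial_yF)^2,\qquad
\partial_yF=\tfrac12\bigl(F|_{\eta_y=1}-F|_{\eta_y=-1}\bigr).
\]
Conditioning on $\sigma_y$ gives $F=F_0+I(\gamma y)\tanh(u+K\eta_y)$, where $u$
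is the cavity field of $\gamma y$. None of $F_0$, $I(\gamma y)$ and $u$ depends
on $\eta_y$. Hence $\partial_yF=t\,\theta(u)I(\gamma y)$, and (\ref{branch})
follows on averaging over the frozen couplings.

The average $\E_{xy}$ removes the sets $U$ that contain $y$. Every remaining odd
set contains some $y'\ne y$, which gives (\ref{branch2}).
\end{proof}

\section{Loop corrections}

If $\theta$ is bounded by $1$, Lemma~\ref{L1} only counts self-avoiding walks.
To do better we show that the pinned past makes the cavity field $u$ fluctuate.
The difficulty is that the rest of the system is unknown, and that $u$ and $I$
are dependent.

For $|m|<1$ put $v=\tau m$ and
\[
R(v)=\Bigl(\frac{1-v^2}{1-m^2}\Bigr)^2 .
\]
By (\ref{range}), $m^2\ge\frac53v^2$. Thus
$(1-v^2)/(1-m^2)\ge1+\frac23v^2+\frac{10}9v^4$, and
$R\ge1+\frac43v^2+\frac83v^4$. It follows that
\begin{equation}
R(v)\ge1+v^2,\qquad 1.04\,R(v)\ge1+2v^2 .
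\label{R}
\end{equation}
For the second inequality, note that the polynomial $0.04-0.614\,s+2.77\,s^2$
has no real root.

We say that the tip has a {\em contact} if it is adjacent to a site of $P$
other than $x_{n-1}$.

\begin{lemma}\label{L2}
If the tip has a contact, then $A(\gamma)\le(1+w)^{-2}B(\gamma)$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of the contact bond. Then $u=u_0+K\epsilon$, and
neither $u_0$ nor $I(\gamma)$ depends on $\epsilon$. With $m=\tanh u_0$,
formula (\ref{theta}) gives
\[
\theta(u_0\pm K)=\frac{1-m^2}{(1+w)(1\pm v)} .
\]
The mean of $\theta(u)^2$ over $\epsilon$ is $(1+w)^{-2}(1+v^2)/R(v)$. By
(\ref{R}) this is at most $(1+w)^{-2}$.
\end{proof}

Contacts are fairly rare. A weaker effect is present much more often. Call a
free neighbor $y$ of the tip a {\em corner} if $y$ is adjacent to a site of
$P$. Whenever the last two steps form a right angle, the fourth site of their
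plaquette is a corner, unless it belongs to $P$. A corner is polarized by the
past and transmits a field to the tip. The signs that produce this field also
enter $I$, so the two effects must be estimated together.

\begin{lemma}\label{L3}
If $y$ is a corner, then
\begin{equation}
A(\gamma)\le\frac{w}{1+w^2}\sum_{y'\ne y}A(\gamma y')
+1.04\,\frac{w}{(1+w)^2}\,B(\gamma y).
\label{corner}
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: reduction to two spins.}
Let $\eta=J_{xy}$, and let $\epsilon$ be the sign of a bond from $y$ to $P$.
Freeze all other couplings, and write $\E_0$ for the average over
$(\epsilon,\eta)$. Pin $P$, and remove these two bonds and the bond $x_{n-1}x$.
The law of $(\sigma_x,\sigma_y)$ is then proportional to
$\exp(h\sigma_x+\alpha_{\sigma_x}\sigma_y)$ for some real numbers
$h,\alpha_+,\alpha_-$. The conditional mean of $f$ given both spins has the form
$f_{\sigma_x}+g_{\sigma_x}\sigma_y$. Restoring $\epsilon$ and $\eta$ leaves
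$f_\pm$ and $g_\pm$ unchanged, and replaces $\alpha_\pm$ by
$\tilde\alpha_\pm=\alpha_\pm+K(\epsilon\pm\eta)$. Therefore
\begin{equation}
I=\tfrac12\bigl(f_+-f_-+g_+\tanh\tilde\alpha_+-g_-\tanh\tilde\alpha_-\bigr),
\qquad
e^{2u}=e^{2h}\,\frac{\cosh\tilde\alpha_+}{\cosh\tilde\alpha_-}.
\label{twospin}
\end{equation}
Here $g_+=I(\gamma y)$, and $g_-$ is obtained from $g_+$ by reversing all
couplings at $x$. So $\E g_+^2=\E g_-^2=B(\gamma y)$.

Let $I_*$ be the value of $I$ in (\ref{twospin}) with $\tilde\alpha_\pm$
replaced by $\alpha_\pm$. Define
\begin{align*}
v&=\tau\tanh\alpha_+, & z&=\frac{\tau g_+}{2\sqrt{R(v)}}, &
\lambda&=e^{2h}\,\frac{\cosh\alpha_+}{\cosh\alpha_-}\cosh2K,\\
v'&=\tau\tanh\alpha_-, & z'&=\frac{-\tau g_-}{2\sqrt{R(v')}}, &
\lambda'&=\frac{\cosh^22K}{\lambda}.
\end{align*}
By the addition formulas, the four sign choices fall into two pairs:
\begin{equation}
\begin{array}{lll}
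\epsilon=\eta=\pm1: & I=I_*\pm(1\mp v)z, & e^{2u}=\lambda(1\pm v),\\[2pt]
\epsilon=-\eta=\pm1: & I=I_*\pm(1\mp v')z', & e^{-2u}=\lambda'(1\pm v').
\end{array}
\label{four}
\end{equation}
With $\bar I=\E_0I$, this gives
\[
\E_0I^2=\bar I^2-(\bar I-I_*)^2+\tfrac12(1+v^2)z^2+\tfrac12(1+v'^2)z'^2 .
\]
Put $\Omega=1.04\,\tau^2(g_+^2+g_-^2)/8$. By (\ref{R}),
$\Omega\ge\frac12(1+2v^2)z^2+\frac12(1+2v'^2)z'^2$. Let $W_\pm$ be the two
values of $1-\theta(u)^2$ on the first pair in (\ref{four}), and set
\[
Q=\tfrac14\sum_\pm W_\pm\bigl(I_*\pm(1\mp v)z\bigr)^2+\tfrac12v^2z^2\ \ge0 .
\]
Define $Q'$ in the same way from the second pair. Then
\begin{equation}
\E_0\bigl[\theta(u)^2I^2\bigr]\le\bar I^2-(\bar I-I_*)^2-Q-Q'+\Omega .
\label{split}
\end{equation}

{\em Step 2: one pair.}
We claim that if $\lambda\ge1$ and $M=(\lambda-1)/(\lambda+1)$, then
\begin{equation}
Q\ge\tfrac12\min\bigl(M^2,\tfrac19\bigr)\,I_*^2 .
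\label{pair}
\end{equation}
Since $\theta$ is even, the same then holds for $Q'$ and $\lambda'$.

With $s=\tanh^2u$ we have
\[
\frac{1-\theta(u)^2}{s}=\frac{(1-w)\bigl(2-(1+w)s\bigr)}{(1-ws)^2}.
\]
For $w<1/3$ this is decreasing in $s$. It equals $1$ at $s=1$, and it equals
$2-2/(2-w)^2>4/3$ at $s=1/2$. Let
\[
M_\pm=\frac{\lambda(1\pm v)-1}{\lambda(1\pm v)+1}
\]
be the two values of $\tanh u$. If $1\le\lambda\le3$, then
$0.22\le\lambda(1\pm v)\le5.4$, and so $M_\pm^2\le1/2$. Hence
$W_\pm\ge cM_\pm^2$, where $c=4/3$ for $\lambda\le3$ and $c=1$ for $\lambda>3$.
Consequently $4Q\ge\zeta_+^2+\zeta_-^2+\zeta_0^2$, with
\[
\zeta_\pm=\sqrt c\,M_\pm\bigl(I_*\pm(1\mp v)z\bigr),\qquad\zeta_0=\sqrt2\,vz .
\]

The following combination eliminates $z$:
\[
(1+v)\zeta_++(1-v)\zeta_--\sqrt{c/2}\;\Delta\,\zeta_0=2\sqrt c\,\tilde M I_* ,
\]
where
\begin{align*}
\Delta&=\frac{4\lambda(1-v^2)}{(1+\lambda)^2-\lambda^2v^2}\in[0,1],\\
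\tilde M&=\frac{(1+v)M_++(1-v)M_-}2
=M+\frac{2\lambda v^2}{(1+\lambda)\bigl((1+\lambda)^2-\lambda^2v^2\bigr)} .
\end{align*}
We have $2\lambda/(1+\lambda)^3=\frac14(1-M)(1-M^2)$, which bounds $\tilde M$
from below. The Cauchy--Schwarz inequality now yields
\begin{equation}
Q\ge\frac{\tilde M^2I_*^2}{2(1+v^2)/c+\frac12}
\ge\frac{M^2+\frac12M(1-M)(1-M^2)\,v^2}{2(1+v^2)/c+\frac12}\;I_*^2 .
\label{CS}
\end{equation}

For $M\le1/2$, that is $\lambda\le3$, the denominator is $2(1+\frac34v^2)$.
If $M\le1/3$, then $\frac12M(1-M)(1-M^2)\ge\frac8{27}M\ge\frac34M^2$.
If $1/3\le M\le1/2$, the same quantity is at least
$\frac12\cdot\frac29\cdot\frac34=\frac34\cdot\frac19$. In both cases
(\ref{pair}) follows. For $M>1/2$ the numerator exceeds $1/4$ and the
denominator is at most $3.7$, so $Q\ge I_*^2/18$. This proves (\ref{pair}).

{\em Step 3: the two pairs together.}
We show that $Q+Q'\ge w^2I_*^2$. Let $M'=(\lambda'-1)/(\lambda'+1)$. Since
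$\lambda\lambda'=\cosh^22K$ and $\cosh2K=(1+w)/(1-w)$,
\[
\operatorname{artanh}M+\operatorname{artanh}M'=2\operatorname{artanh}w .
\]
By symmetry we may take $M\ge M'$, so that $M>0$. There are three cases.
If $M\ge1/3$, the bound (\ref{pair}) suffices, because $w^2<1/18$.
If $M<1/3$ and $M'<0$, then $M>2w/(1+w^2)>\sqrt2\,w$, and (\ref{pair}) again
suffices. If $0\le M'\le M<1/3$, then $\tanh^2$ is convex on the relevant
interval, so $M^2+M'^2\ge2w^2$, and we apply (\ref{pair}) to both pairs.

Finally, $(\bar I-I_*)^2+w^2I_*^2\ge w^2\bar I^2/(1+w^2)$. Thus (\ref{split})
becomes
\[
\E_0\bigl[\theta(u)^2I^2\bigr]\le\frac{\bar I^2}{1+w^2}+\Omega .
\]
Now average over the frozen couplings. We have
$\E\bar I^2\le\E(\E_{xy}I)^2$, which is bounded by (\ref{branch2}), and
$\E\,\Omega=1.04\,w(1+w)^{-2}B(\gamma y)$. This is (\ref{corner}).
\end{proof}

\section{Finite size analysis}

We can now sum over walks. The resulting estimate is uniform in $L$.

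\begin{theorem}
Let $w\le0.223$; in particular, let $T\ge1.95$. Let $L\ge3$ and let the fields
$h_x$ be arbitrary. If $|f|\le1$ depends only on the spins in $D$, and $x$ is at
lattice distance $r$ from $D$, then
\begin{equation}
\E\bigl(\la\sigma_xf\ra-\la\sigma_x\ra\la f\ra\bigr)^2\le5\,\kappa^r,
\qquad\kappa=0.999 .
\label{main}
\end{equation}
This remains true if the couplings of the bonds touching $D$ are given
arbitrary fixed values.
\end{theorem}

\begin{proof}
We classify walks by their last few steps, as in the finite-memory bounds on
$\mu$ \cite{FSy,PT}. Let $a,b,c$ stand for any three orthogonal unit lattice
vectors, with a bar denoting reversal. A walk has type $i$ if its last steps
spell word $i$ of Table~\ref{tab}. Every walk of three steps has one of the
types $1$--$6$.

For each word, the table lists one type for each possible next step. Steps onto
a site of the word itself are omitted. For example, $abc\bb$ may be continued by
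$\bb$, $c$, $a$ or $\ba$. The new walk then ends in $bc\bb\bb$, $c\bb c$,
$bc\bb a$ or $abc\bb\ba$, which have types $11$, $4$, $12$ and $17$. In a row
marked C the tip has a contact. In a row marked K, the starred step leads to a
site adjacent to the past, and the new walk has a type marked C.

\begin{table}[t]
\centering
\begin{tabular}{rlclrr}
\hline
$i$ & word & mark & types after one more step & $V_i$ & $({\cal M}V)_i\le$\\
\hline
1 & $aaa$ & -- & $1,2,2,2,2$ & 1000 & 997.3\\
2 & $aab$ & K & $3,4,5,5,7^*$ & 868 & 866.3\\
3 & $abb$ & -- & $1,2,2,2,8$ & 997 & 993.5\\
4 & $aba$ & K & $3,4,5,5,6^*$ & 882 & 878.6\\
5 & $abc$ & K & $3,4,5,9,10^*$ & 853 & 850.4\\
6 & $ab\ba$ & C & $4,11,12,12$ & 503 & 500.9\\
7 & $aab\ba$ & C & $4,12,12,13$ & 450 & 448.1\\
8 & $abb\ba$ & K & $3,4,5,5,14^*$ & 851 & 847.5\\
9 & $abc\ba$ & K & $3,4,5,16,15^*$ & 772 & 768.9\\
10 & $abc\bb$ & C & $4,11,12,17$ & 456 & 453.9\\
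11 & $ab\ba\ba$ & K & $1,2,2,2,18^*$ & 893 & 890.5\\
12 & $ab\ba c$ & K & $3,4,5,19,10^*$ & 792 & 788.2\\
13 & $aab\ba\ba$ & C & $1,2,2,2$ & 539 & 537.4\\
14 & $abb\ba\bb$ & C & $4,12,12$ & 369 & 367.7\\
15 & $abc\ba\bc$ & C & $4,11,12$ & 384 & 382.8\\
16 & $abc\ba\bb$ & C & $3,4,5,15$ & 467 & 464.6\\
17 & $abc\bb\ba$ & C & $3,4,5,10$ & 477 & 475.4\\
18 & $ab\ba\ba\bb$ & C & $3,4,5,5$ & 537 & 534.6\\
19 & $ab\ba c\bb$ & C & $3,4,5,16$ & 479 & 477.0\\
\hline
\end{tabular}
\caption{Types of walks, their continuations, and the test vector $V$.
The last column is the sum of $V_j$ over the listed types $j$, with the
weights (\ref{weights}).}
\label{tab}
\end{table}

For a walk of type $i$, put $\hat A_i(\gamma)=(1+w)^{-2}B(\gamma)$ if row $i$ is
marked C, and $\hat A_i(\gamma)=A(\gamma)$ otherwise. Then
$A\le\hat A_i\le1$ by Lemma~\ref{L2}. If the tip has no neighbor in $D$,
Lemmas~\ref{L1} and~\ref{L3} bound $\hat A_i(\gamma)$ by a weighted sum of the
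$\hat A_j(\gamma y)$ over free neighbors $y$. Here $j$ is the type listed for
the step to $y$, and the weights are
\begin{equation}
\begin{array}{ll}
w\le0.223 & \text{in an unmarked row},\\[2pt]
w/(1+w)^2\le0.1491 & \text{in a row marked C},\\[2pt]
w/(1+w^2)\le0.2125 & \text{for an unstarred step in a row marked K},\\[2pt]
1.04\,w\le0.232 & \text{for a starred step}.
\end{array}
\label{weights}
\end{equation}
All four expressions increase with $w$, so it is enough to evaluate them at
$w=0.223$.

One case needs a comment. The starred site may lie in a part of the past that
the word does not record. It is then not a corner. But the tip has a contact,
and Lemmas~\ref{L1} and~\ref{L2} give every free step the weight $w/(1+w)^2$,
which is smaller than $w/(1+w^2)$. Other steps blocked by the unrecorded past
only remove nonnegative terms.

Let ${\cal M}$ be the $19\times19$ matrix defined by the table and the numerical
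weights in (\ref{weights}). The last column of the table is obtained by direct
substitution. For instance,
\[
({\cal M}V)_2=0.2125\,(997+882+2\cdot853)+0.232\cdot450=866.2125 .
\]
In every row $({\cal M}V)_i\le V_i-1$. Since $369\le V_i\le1000$, it follows
that ${\cal M}V\le\kappa V$. Induction on $k\ge0$ now gives
\[
\hat A_i(\gamma)\le\kappa^kV_i/369
\]
for every walk of type $i$ that avoids $D$ and whose tip is at distance at least
$k+1$ from $D$. The case $k=0$ is the bound $\hat A_i\le1$.

For $r<4$ the bound (\ref{main}) is trivial. For $r\ge4$, start from the walk
$(x)$ with no steps, and apply (\ref{branch}) three times, using $A\le B$. There
are at most $150$ walks of three steps, and their tips are at distance at least
$r-3$ from $D$. Hence
\[
B((x))\le150\,w^3\,\frac{1000}{369}\,\kappa^{r-4}\le5\,\kappa^r .
\]
The covariance in (\ref{main}) equals $(1-\la\sigma_x\ra^2)\,I((x))$, which
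proves the bound. The argument used the randomness only of bonds with both ends
outside $D$, and this gives the last assertion.
\end{proof}

Taking $f=\sigma_z$ in zero field gives $G_L(z)\le5\kappa^{|z|}$, where $|z|$ is
the lattice distance on the torus. The theorem also controls the approach to
infinite volume.

\begin{corollary}
In zero field and for $T\ge1.95$, the limit $G(z)=\lim_{L\to\infty}G_L(z)$
exists. The quantities
\[
\chi_{SG}(T)=\sum_zG(z),\qquad\xi(T)^2=\frac1{2\chi_{SG}(T)}\sum_zz_1^2\,G(z)
\]
are finite, and for some $\delta>0$,
\begin{equation}
\chi_{SG}(T,L)=\chi_{SG}(T)+O(e^{-\delta L}),\qquad
\xi(T,L)^2=\xi(T)^2+O(L^{-2}).
\label{limit}
\end{equation}
\end{corollary}

\begin{proof}
Let $\Lambda_m=\{\|y\|_\infty\le m\}$ with $2m+2\le L$, and let
$z\in\Lambda_{m-1}$. Multiply the $6(2m+1)^2$ couplings between $\Lambda_m$ and
its complement by $s\in[0,1]$. At $s=0$ the mean of
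$\la\sigma_0\sigma_z\ra^2$ is its value $G^{\rm free}_m(z)$ in the box with free
boundaries, which does not depend on $L$.

The derivative of $\la\sigma_0\sigma_z\ra$ in $s$ is $K$ times a sum, over these
bonds $yy'$, of $\pm$ the covariance of $\sigma_0\sigma_z$ and
$\sigma_y\sigma_{y'}$. By spin reversal symmetry, this covariance equals that of
$\sigma_z$ and $\sigma_y\sigma_{y'}$ with $\sigma_0$ pinned to $+1$. Pinning is
the limit $h_0\to\infty$, and (\ref{main}) is uniform in the fields. Taking $D$
to be the complement of $\Lambda_{m-1}$, we obtain
\[
|G_L(z)-G^{\rm free}_m(z)|\le12\sqrt5\,K\,(2m+1)^2\,\kappa^{(m-\|z\|_\infty)/2}.
\]
So $G_L(z)$ is a Cauchy sequence in $L$, and its limit obeys the same bound.

With $m=\lfloor L/2\rfloor-1$, the difference $G_L(z)-G(z)$ is exponentially
small in $L$ for $\|z\|_\infty\le L/4$. For larger $z$, each of $G_L$ and $G$ is
exponentially small by (\ref{main}). This gives the first part of (\ref{limit}).
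The second follows on expanding $\cos(2\pi z_1/L)$ in (\ref{obs}).
\end{proof}

\section{Nature of the phase transition}

The theorem holds for $w\le0.223$, a range that extends slightly below
$T=1.95$. Therefore
\begin{equation}
T_c<1.95 .
\end{equation}
No scaling hypothesis enters this statement. We describe what it does and does
not say about the three scenarios compared in \cite{PC}.

\medskip\noindent
(i) {\em Power law at a positive temperature.}
Any divergence of $\chi_{SG}$ or $\xi$ occurs below $1.95$. For $T\ge1.95$, the
absence of a crossover at large $L$, which the extrapolation method has to
assume, follows from (\ref{limit}). The theorem also shows that the connected
susceptibility
$\sum_z\E(\la\sigma_0\sigma_z\ra-\la\sigma_0\ra\la\sigma_z\ra)^2$ is bounded in
every field. A de Almeida--Thouless line, if there is one, thus lies below
$1.95$ as well.

\medskip\noindent
(ii) {\em Essential singularity at a positive temperature.}
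The whole line of critical points in this scenario would have to lie below
$1.95$, since (\ref{main}) rules out algebraic decay at higher temperatures. Our
bound does not distinguish (ii) from (i).

\medskip\noindent
(iii) {\em Singularity at zero temperature.}
The numerical evidence against this scenario \cite{PC,Janus} is not turned into
a proof here. We have no positive lower bound on $T_c$.

\medskip
The result therefore improves what is proved about $T_c$. It does not improve
the numerical estimates, and it stays well above the value $T_c\approx1.10$.
Lemmas~\ref{L2} and~\ref{L3} keep only the fields that reach the tip directly or
through one free spin. Fields carried along longer loops are discarded, and
controlling them is the natural way to lower the bound further.

\end{document}
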